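\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[Bubbling behavior for the Toda system]
{Bubbling behavior for the Toda system: an elementary proof of the
Jost--Lin--Wang estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The subject of this paper is the Toda system for $SU(3)$ in the plane,
\begin{equation}\label{toda}
\left\{\begin{aligned}
-\Delta u_1&=2h_1e^{u_1}-h_2e^{u_2},\\
-\Delta u_2&=2h_2e^{u_2}-h_1e^{u_1},
\end{aligned}\right.
\end{equation}
with positive coefficients $h_1,h_2$. It extends the Liouville equation
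$-\Delta u=2he^u$, and takes the place of that equation when one passes
from Abelian to non-Abelian Chern--Simons models \cite{Du}.

For the Liouville equation, Y.~Y.~Li \cite{Li} showed by moving planes
that a blow-up sequence with bounded boundary oscillation stays within a
bounded distance of a single bubble. Bartolucci, Chen, Lin and Tarantello
\cite{BCLT} obtained such an estimate from the Pohozaev identity. The
corresponding result for \eqref{toda} is the main theorem of Jost, Lin and
Wang \cite{JLW}. Our purpose is to give a short and self-contained proof
of it.

Write $B_r(a)$ for the open disk with center $a$ and radius $r$, and
$B_r=B_r(0)$. Let $u^k=(u^k_1,u^k_2)\in C^2(B_2)\cap C(\overline B_2)$
solve \eqref{toda} in $B_2$ with coefficients $h^k_i$. Suppose that
$h_i^k\to h_i$ in $C^1(\overline B_2)$, where $h_i>0$ and $h_i(0)=1$.
Label the components so that
\[
\lambda^k:=u_1^k(x^k)=\max_{\overline B_2}u_1^k\ge\max_{\overline B_2}u_2^k,
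\]
and put
\[
\e_k=e^{-\lambda^k/2},\qquad v_i^k(y)=u_i^k(x^k+\e_ky)-\lambda^k .
\]
The hypotheses are the following.
\begin{enumerate}
\item[(1)] The sequence blows up at $0$ and nowhere else. In particular
$\lambda^k\to\infty$ and $x^k\to0$.
\item[(2)] The oscillations of $u_1^k,u_2^k$ on $\p B_2$ are bounded.
\item[(3)] The integrals $\int_{B_2}e^{u_1^k}$, $\int_{B_2}e^{u_2^k}$ are
bounded.
\item[(4)] The sequence $v_2^k(0)$ has a lower bound.
\end{enumerate}
The functions $v_i^k$ are nonpositive, are bounded at $0$, and have
bounded Laplacians. By the Harnack inequality and interior estimates, a
subsequence converges in $C^2_{loc}(\R^2)$ to an entire solution
$v^0=(v_1^0,v_2^0)$ of \eqref{toda} with coefficients equal to $1$. As in
\cite{JLW}, we pass to this subsequence.

\begin{theorem}[{\cite[Theorem 1.3]{JLW}}]\label{main}
Under the hypotheses $(1)$--$(4)$ there are $r_0>0$ and $c>0$ such that,
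for all $k$ and $i=1,2$,
\begin{equation}\label{est}
\bigl|u_i^k(x)-\lambda^k-v_i^0\bigl(\e_k^{-1}(x-x^k)\bigr)\bigr|<c
\qquad\text{for }x\in B_{r_0}.
\end{equation}
\end{theorem}

The proof in \cite{JLW} first determines the possible local masses at a
blow-up point. It continues with potential estimates, a computation of the
holonomy of an $SU(3)$ connection, and a comparison argument, and it
relies on the classification of entire solutions \cite{JW}. Lin, Wei and
Zhao \cite{LWZhao} derived finer estimates from \eqref{est}. Lin, Wei and
Zhang \cite{LWZ1} showed that the Pohozaev identity gives \eqref{est} up
to an error $o(1)\log(1+|y|)$, where $y=\e_k^{-1}(x-x^k)$. In \cite{LWZ2}
they removed this error, for coefficients bounded in $C^2$, by means of
the classification and nondegeneracy theorems of \cite{LWY}. Their result
covers $SU(N+1)$ and singular sources, which we do not treat.

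The proof below needs no classification, nondegeneracy, holonomy or list
of local masses, and no preliminary decay estimate. Let $4\pi M_i(r)$ be
the integral of $h_i^ke^{u_i^k}$ over $B_r(x^k)$. The main task is to
bound $\int|M_i(r)-2|\,dr/r$ from the scale $\e_k$ up to a fixed radius.
Consider the polynomials
\begin{equation}\label{QT}
\begin{aligned}
Q(M)&=M_1^2-M_1M_2+M_2^2-M_1-M_2,\\
T(M)&=(M_1-1)(M_2-1)(M_1-M_2).
\end{aligned}
\end{equation}
The Pohozaev identity controls $Q$, which is only one condition on two
masses. A second integration by parts controls $T$. The errors in both
identities are integrable with respect to $dr/r$ because the total mass is
finite. Since the curves $Q=0$ and $T=0$ cross transversally at $(2,2)$,
the required bound follows.

Several ingredients have a history. Ohtsuka and Suzuki \cite{OS} applied
symmetrization of the Green kernel to \eqref{toda}. A scalar Pohozaev
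identity in the integral form used below can be found in
\cite[Lemma 3.5]{Hy}. Our second test function is the analogue of the
variation that produces the cubic loop equation of the $A_2$ matrix model;
see \cite{DV} and \cite[Section 3.1]{CR}. The work closest to the cubic
identity is that of Nie \cite{Nie}. He determines the local masses of Toda
systems with constant coefficients from the holomorphic $W$-invariants,
among them the cubic invariant of $SU(3)$. What we add is a form of the
cubic identity valid for $C^1$ coefficients, and the integration of both
identities over all scales.

Section 2 contains the two identities. Theorem \ref{main} is proved in
Section 3.

\section{Two Pohozaev identities}

Throughout this section $u\in C^2(B_2)\cap C(\overline B_2)$ is one
solution of \eqref{toda} in $B_2$, with $h_i\in C^1(\overline B_2)$ and
\begin{equation}\label{A}
|\log h_i|+|\nabla\log h_i|\le A,\qquad
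\mathop{\rm osc}_{\p B_2}u_i\le A,\qquad \int_{B_2}e^{u_i}\le A .
\end{equation}
The constants $C$, and those implied by $O(\cdot)$, depend only on $A$.
The letter $j$ always denotes the index different from $i$. We identify
$\R^2$ with $\C$ and write $\p=\p/\p z$.

Let $f_i=h_ie^{u_i}/4\pi$, and let $\mu_i$ be the measure with density
$f_i$ on $B_2$ and $0$ outside. Put
\[
f=f_1+f_2,\qquad \mu=\mu_1+\mu_2,\qquad
P(z)=\int\frac{d\mu(w)}{|z-w|}.
\]
Then $\mu(\C)\le C$. Moreover $P$ is a bounded function, though its bound
depends on $u$. This justifies the uses of Fubini's theorem and dominated
convergence below.

The Green function of $B_2$ is
$\frac1{2\pi}\log\frac{|4-z\bar w|}{2|z-w|}$. Differentiate the Green
representation of $u_i$ at a point of $\overline B_{3/2}$. By \eqref{A},
the regular part of the Green function and the harmonic extension of
$u_i|_{\p B_2}$ contribute bounded terms. Since $\nabla\log h_i$ is also
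bounded,
\begin{equation}\label{green}
\p\log f_i(z)=-\int\frac{2\,d\mu_i(w)-d\mu_j(w)}{z-w}+O(1)
\qquad\text{for }|z|\le\tfrac32 .
\end{equation}

Fix a center $a$ with $|a|\le\frac12$. For $0<r\le1$ let
$M_i(r)=\mu_i(B_r(a))$ and $M=(M_1,M_2)$, and let $\bar u_i(r)$ be the
mean of $u_i$ on $\p B_r(a)$. The divergence theorem gives
\begin{equation}\label{mean}
\bar u_i(r)=u_i(a)-2\int_0^r\bigl(2M_i(s)-M_j(s)\bigr)\frac{ds}s .
\end{equation}

\begin{proposition}\label{poh}
Let $Q$ and $T$ be given by \eqref{QT}. Then
\begin{equation}\label{quad}
\int_0^1|Q(M(r))|\,\frac{dr}r\le C .
\end{equation}
If $0<\delta\le1$ and $|z-a|P(z)\le K$ in $B_\delta(a)$, then also
\begin{equation}\label{cub}
\int_0^\delta|T(M(r))|\,\frac{dr}r\le C(1+K).
\end{equation}
\end{proposition}

\begin{proof}
Translate so that $a=0$. Then \eqref{green} holds on $\overline B_1$.

\medskip\noindent{\bf Step 1.} {\it Integration by parts.}
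Fix $r\le1$ and set
\[
D=B_r,\qquad p_i(z)=\int_D\frac{d\mu_i(w)}{z-w}.
\]
By \eqref{green}, in $D$ we have
\[
\p\log f_i=-(2p_i-p_j)+b_i,\qquad
|b_i(z)|\le C+2\int_{|w|\ge r}\frac{d\mu(w)}{|z-w|}.
\]
Let $\phi\in C^1(\overline D)$ satisfy $|\phi(z)|\le L|z|$. From
$\int_D\p(\phi f_i)=\frac1{2r}\int_{\p D}\bar z\phi f_i\,ds$ we obtain
\begin{equation}\label{ibp}
\Bigl|\int_D\bigl(\p\phi-(2p_i-p_j)\phi\bigr)\,d\mu_i\Bigr|\le CL\,E(r),
\end{equation}
where
\[
E(r)=r+r\int_{\p B_r}f\,ds
+\iint_{|z|<r\le|w|}\frac{|z|}{|z-w|}\,d\mu(z)\,d\mu(w).
\]
For $0<|z|<|w|$ we have $|z|\log(|w|/|z|)\le|w|-|z|\le|z-w|$. Hence,
integrating first in $r$ in the last term,
\begin{equation}\label{E}
\int_0^1E(r)\,\frac{dr}r\le1+\mu(\C)+\mu(\C)^2\le C .
\end{equation}
It therefore suffices to prove that $Q(M(r))=O(E(r))$ for $r\le 1$, and
that $T(M(r))=O((1+K)E(r))$ for $r<\delta$. In the next two steps $r$ is
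fixed and all variables of integration range over $D$.

\medskip\noindent{\bf Step 2.} {\it The quadratic identity.}
Let $Y_i=\int zp_j\,d\mu_i$. Integrating
$\frac z{z-w}+\frac w{w-z}=1$ against $\mu_i\otimes\mu_i$ and against
$\mu_1\otimes\mu_2$ gives
\[
2\int zp_i\,d\mu_i=M_i^2,\qquad Y_1+Y_2=M_1M_2 .
\]
Thus \eqref{ibp} with $\phi=z$ says that
\begin{equation}\label{Y}
Y_i=M_i^2-M_i+O(E).
\end{equation}
Adding the cases $i=1,2$, we get $Q(M)=O(E)$.

\medskip\noindent{\bf Step 3.} {\it The cubic identity.}
Let $r<\delta$. We test with $z^2p_j$, after smoothing the kernel. For
$t>0$ put
\[
\kappa_t(\zeta)=\frac{\bar\zeta}{|\zeta|^2+t},\qquad
\phi_j^t(z)=z^2\int\kappa_t(z-w)\,d\mu_j(w).
\]
The kernel $\kappa_t$ is smooth and odd, $\p\kappa_t=-\kappa_t^2$, and
$|\kappa_t(\zeta)|\le1/|\zeta|$. In particular
$|\phi_j^t(z)|\le|z|^2P(z)\le K|z|$.

Apply \eqref{ibp} with $i=1$, $\phi=\phi_2^t$ and with $i=2$,
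$\phi=\phi_1^t$, subtract, and let $t\to0$. The terms with derivatives are
\begin{multline*}
\int\p\phi_2^t\,d\mu_1-\int\p\phi_1^t\,d\mu_2\\
=\iint\bigl[2(z+w)\kappa_t(z-w)-(z^2-w^2)\kappa_t(z-w)^2\bigr]
\,d\mu_1(z)\,d\mu_2(w).
\end{multline*}
The integrand is bounded by $3|z+w|/|z-w|$ and tends to $(z+w)/(z-w)$. So
these terms converge to $Y_1-Y_2$. The remaining terms converge to
\[
-\int z^2p_2(2p_1-p_2)\,d\mu_1+\int z^2p_1(2p_2-p_1)\,d\mu_2=-Z_1+Z_2,
\]
where
\[
Z_i=2\int z^2p_ip_j\,d\mu_i+\int z^2p_i^2\,d\mu_j .
\]
Now integrate the identity
\[
\frac{z_1^2}{(z_1-z_2)(z_1-z_3)}+\frac{z_2^2}{(z_2-z_1)(z_2-z_3)}
+\frac{z_3^2}{(z_3-z_1)(z_3-z_2)}=1
\]
against $\mu_i\otimes\mu_i\otimes\mu_j$. This gives $Z_i=M_i^2M_j$, and
therefore
\[
Y_1-Y_2=M_1M_2(M_1-M_2)+O(KE).
\]
On the other hand, by \eqref{Y},
\[
Y_1-Y_2=(M_1+M_2-1)(M_1-M_2)+O(E).
\]
The difference of the two main terms is $T(M)$. Hence $T(M)=O((1+K)E)$.
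\end{proof}

The quadratic estimate already implies the small mass estimate, of the
type introduced by Brezis and Merle \cite{BM}, that we shall need.

\begin{lemma}\label{small}
Let $|a|\le\frac12$ and $0<d\le1$. If $\mu(B_d(a))\le\theta<1$, then
$d^2f(a)\le C_\theta$, where $C_\theta$ depends only on $A$ and $\theta$.
\end{lemma}

\begin{proof}
Let $S=M_1+M_2$. For $r\le d$ we have $-Q(M)\ge S-S^2\ge(1-\theta)S$. So
$\int_0^dS\,dr/r\le C_\theta$ by \eqref{quad}, and \eqref{mean} gives
$u_i(a)\le\bar u_i(r)+C_\theta$ for $r\le d$. By Jensen's inequality,
\[
2\pi r\,e^{u_i(a)}\le C_\theta\int_{\p B_r(a)}e^{u_i}\,ds .
\]
Integrate over $0<r<d$ and use \eqref{A}.
\end{proof}

\section{The bubbling estimate}

\noindent{\it Proof of Theorem \ref{main}.}
The solutions $u^k$ satisfy \eqref{A} with a common constant $A$ for large
$k$. We take $k$ large, so that in particular $|x^k|\le\frac14$, and use
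the notation of Section 2 for $u^k$ with center $a=x^k$. From now on $C$
may depend on the sequence, but not on $k$.

\medskip\noindent{\bf Step 1.} {\it A lower bound for the masses.}
For each $s>0$,
\[
M^k_i(\e_ks)\to M_i^0(s):=\frac1{4\pi}\int_{B_s}e^{v_i^0}.
\]
The limits $m_i=\lim_{s\to\infty}M_i^0(s)$ are finite by (3). By
\eqref{quad} and Fatou's lemma, $\int_0^\infty|Q(M^0(s))|\,ds/s<\infty$.
Hence $Q(m_1,m_2)=0$.

Formula \eqref{mean}, applied to $v^0$, shows that
$\bar v_i^0(s)/\log s\to-2(2m_i-m_j)$ as $s\to\infty$. By Jensen's
inequality $\int_0^\infty se^{\bar v_i^0(s)}\,ds<\infty$, so
$2m_i-m_j\ge1$. In terms of $\eta_i=m_i-1$, these facts read
\[
\eta_1^2-\eta_1\eta_2+\eta_2^2=1,\qquad
\eta_2\le2\eta_1,\qquad \eta_1\le2\eta_2 .
\]
The two inequalities force $\eta_1,\eta_2\ge0$, and then
$1=\eta_i^2+\eta_j(\eta_j-\eta_i)\le3\eta_i^2$. Thus
$m_i\ge1+1/\sqrt3>1.55$. We can therefore fix $R\ge1$ such that, for large
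$k$,
\begin{equation}\label{lower}
M_i^k(r)\ge1.55\qquad\text{for }R\e_k\le r\le1,\quad i=1,2.
\end{equation}

\medskip\noindent{\bf Step 2.} {\it A gradient estimate.}
The function $S=M_1^k+M_2^k$ is nondecreasing, and
$Q(M^k)\ge S^2/4-S\ge S-4$. By \eqref{quad},
\[
\bigl(S(r)-4\bigr)\log\frac1r\le\int_r^1Q(M^k(s))\,\frac{ds}s\le C .
\]
Fix $\delta\in(0,\frac1{16}]$, independent of $k$, with
$S(4\delta)\le4.05$. By \eqref{lower}, the annulus
$R\e_k\le|z-x^k|<4\delta$ has $\mu^k$-measure at most $4.05-3.1=0.95$.

If $2R\e_k\le|z-x^k|\le2\delta$, this annulus contains $B_d(z)$ with
$d=|z-x^k|/2$. Lemma \ref{small}, applied with center $z$, gives
\[
|z-x^k|^2f^k(z)\le C .
\]
The same bound holds for $|z-x^k|\le2R\e_k$, because $f^k\le C\e_k^{-2}$.
Now let $0<|z-x^k|\le\delta$, and again put $d=|z-x^k|/2$. Then
$f^k\le Cd^{-2}$ in $B_d(z)$, and so
\[
P^k(z)\le\frac C{d^2}\int_{B_d(z)}\frac{dw}{|z-w|}+\frac{\mu^k(\C)}d
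\le\frac Cd ,
\]
where $dw$ is Lebesgue measure. Together with \eqref{green}, this proves
\begin{equation}\label{grad}
|z-x^k|\bigl(P^k(z)+|\nabla u_i^k(z)|\bigr)\le C
\qquad\text{for }|z-x^k|\le\delta .
\end{equation}
In particular \eqref{cub} holds with $K$ independent of $k$.

\medskip\noindent{\bf Step 3.} {\it Conclusion.}
For $R\e_k\le r\le\delta$ put $\xi_i=M_i^k(r)-1$. Then $\xi_i\ge\frac12$
by \eqref{lower}, and
\[
\xi_i^2-1=Q(M^k)+\xi_j(\xi_i-\xi_j),\qquad
|\xi_j(\xi_i-\xi_j)|=\frac{|T(M^k)|}{\xi_i}.
\]
Hence $|M_i^k-2|\le|\xi_i^2-1|\le|Q(M^k)|+2|T(M^k)|$, and Proposition
\ref{poh} gives
\begin{equation}\label{key}
\int_{R\e_k}^\delta|M_i^k(r)-2|\,\frac{dr}r\le C .
\end{equation}
The functions $v_i^k$ are uniformly bounded on $\overline B_R$, so
$|\bar u_i^k(R\e_k)-\lambda^k|\le C$. From \eqref{mean} and \eqref{key} we
now get
\[
\Bigl|\bar u_i^k(r)-\lambda^k+4\log\frac r{\e_k}\Bigr|\le C
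\qquad\text{for }R\e_k\le r\le\delta .
\]
By \eqref{grad}, $|u_i^k-\bar u_i^k(r)|\le C$ on $\p B_r(x^k)$. Using the
bound on $\overline B_R$ once more, we conclude that
\begin{equation}\label{profile}
\bigl|v_i^k(y)+4\log(1+|y|)\bigr|\le C
\qquad\text{for }|y|\le\delta/\e_k .
\end{equation}
Letting $k\to\infty$ shows that $v_i^0$ satisfies the same inequality on
all of $\R^2$. Therefore $|v_i^k-v_i^0|\le2C$ for $|y|\le\delta/\e_k$.

Take $r_0=\delta/2$. For large $k$ we have $B_{r_0}\subset B_\delta(x^k)$,
and \eqref{est} follows. For each of the finitely many remaining $k$, the
left side of \eqref{est} is continuous on $\overline B_{r_0}$, so it is
enough to enlarge $c$. \qed

\begin{remark}
Two facts that are inputs in \cite{JLW} come out of the proof. Letting
$k\to\infty$ in \eqref{key} gives $m_i=2$, which is the mass formula
$\int_{\R^2}e^{v_i^0}=8\pi$ of \cite{JW}. Then \eqref{profile} and
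dominated convergence give $\int_{B_{r_0}}e^{u_i^k}\to8\pi$.
\end{remark}

\begin{remark}
The common zeros of $Q$ and $T$ are
\[
(0,0),\quad(1,0),\quad(0,1),\quad(1,2),\quad(2,1),\quad(2,2).
\]
After multiplication by $4\pi$, the last five are the blow-up values
listed in \cite[Section 2]{JLW}. The six points form the Weyl group orbit
that appears in \cite{Nie}.
\end{remark}

\end{document}
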